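\documentclass[aps,prd,twocolumn,tightenlines,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact spectrum and maximal pileup of astrophysical neutrinos with CPT violation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
CPT violation can make neutrinos superluminal and unstable while antineutrinos remain stable. The pileup of the decay products has been proposed as the reason that IceCube sees a spectrum softer than $E^{-2}$. For the dimension-five operator we solve the decay cascade exactly, for any injection spectrum and source redshift. We then prove that the pileup adds to any energy interval at most the energy carried by $2.27\,r$ e-folds of the injected $E^{-2}$ flux, where $r$ is the superluminal fraction. This holds for any size of the operator, source evolution, flavor composition and rate of pair emission, and the constant is optimal. With $6.61$ in place of $2.27$, the bound holds for arbitrary monotonic dispersion relations with stable antineutrinos. It follows that $E^2\Phi$ can fall from 10--100~TeV to 2~PeV by at most a factor of 3.0 for a $pp$ source (4.9 for arbitrary dispersion), and by at most 9.0 (16.5) for $r\le0.8$. IceCube's current best fits fall by 17 or more.
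\end{abstract}
\maketitle

The spectrum of astrophysical neutrinos is now measured well enough to show structure. Two IceCube analyses, one of medium energy starting events (MESE) and one a combined fit (CF) of tracks and cascades, reject a single power law at more than $4\sigma$. They find that $E^2\Phi$ peaks near 30~TeV and falls steeply toward PeV energies~\cite{IC}. Shock acceleration suggests a flat $E^2\Phi$, so one may ask whether the shape arises on the way from the sources.

Liao and Marfatia~\cite{LM} proposed that it does. With CPT violation (CPTV), superluminal neutrinos decay and accumulate at lower energies, while stable antineutrinos populate the highest energies. Building on the Monte Carlo study of Ref.~\cite{Stecker}, they fitted six years of starting events with an $E^{-2}$ source in which a fraction $r=0.8$--$0.9$ of the particles is superluminal. They also found that a $pp$ source, with $r=1/2$, does not suffice. These findings are numerical, and refer to one operator, one source evolution, and equal sharing of energy among the daughter neutrinos.

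The energy distributions of the daughters have since been calculated~\cite{collinear}, and the modified fluxes have been studied further numerically~\cite{Reyes,Sasse}. The closest analytic result is that of Ref.~\cite{CCR}, where the regenerated flux for an energy-independent velocity is estimated by a geometric series. That estimate is meant for the region beyond the cutoff and does not describe the pileup. Reference~\cite{CCR} also notes that the 220~PeV KM3NeT event~\cite{KM3} gives no decay bound on the CPT-odd operator, since it may belong to the stable species. The stability of protons and electrons does limit the size of a subluminal term~\cite{Diaz,Bustamante}.

In this Letter we determine how large the spectral distortion can be, whatever the size of the CPTV. We first solve the cascade exactly. We then derive an optimal bound on the pileup, extend it to general dispersion relations, and compare it with the measured spectrum.

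{\bf CPT violation and neutrino decay.}
We take the modification to be isotropic, flavor blind and confined to neutrinos, and write
\begin{align}
E_\nu=p\,[1+\delta(p)]\,,\qquad E_{\bar\nu}=p\,[1-\bar\delta(p)]\,,
\label{disp}
\end{align}
where $\delta$ and $\bar\delta$ are small, nonnegative and nondecreasing. Antineutrinos then cannot decay. For the opposite signs, exchange $\nu$ and $\bar\nu$ in what follows. The model of Ref.~\cite{LM}, which we call the linear model, is the dimension-five case~\cite{KM}
\begin{align}
\delta=\bar\delta=\kappa_1E/M_{Pl}\,.
\end{align}
Equation~(\ref{disp}) also includes all higher CPT-odd operators and their positive sums. It includes $\bar\delta=0$ as well, for which the limits on subluminal terms are absent.

As in Refs.~\cite{LM,Stecker}, neutrinos decay by splitting, $\nu\to\nu\nu\bar\nu$, and by vacuum pair emission (VPE), $\nu\to\nu e^+e^-$~\cite{CG}. The latter has a threshold $E_{th}$, at which $\delta E^2=2m_e^2$. We include no other channel. Neutrinos from pion decay satisfy $2\delta E^2\le(m_\pi-m_\mu)^2$~\cite{KM}, which is too little for decays to muons or hadrons. This condition also cuts off the injected superluminal spectrum, at $10.3E_{th}$ in the linear model~\cite{LM}.

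For splitting we use standard model vertices and the collinear kinematics of Ref.~\cite{collinear}. Let the two neutrinos and the antineutrino carry fractions $x_1$, $x_2$ and $y=1-x_1-x_2$ of the parent energy $E$. The energy available for transverse motion is
\begin{align}
\Delta=E\,[\delta(E)-x_1\delta(x_1E)-x_2\delta(x_2E)+y\,\bar\delta(yE)]\,.
\label{Delta}
\end{align}
The phase space is that of a particle with squared mass $M^2=2E\Delta$, namely $M^2dx_1dx_2d\xi/128\pi^3$ with $0<\xi<1$. In terms of null vectors along the momenta, $2p_1\!\cdot p_2=(1-y)M^2\xi$ and $2p\cdot\bar p=(1-y)M^2(1-\xi)$. The squared amplitude summed over flavors is $128G_F^2(p\cdot\bar p)(p_1\!\cdot p_2)$.\footnote{Each channel with distinct flavors gives a quarter of this. The channel with identical flavors counts twice, since it has two equal amplitudes and a symmetry factor $1/2$. References~\cite{collinear,CCR} count three equal channels. None of our bounds depends on this normalization.} Integrating over $\xi$ gives
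\begin{align}
d\Gamma_s=\frac{G_F^2E^2}{6\pi^3}\,(1-y)^2\Delta^3\,dx_1dx_2\,.
\label{rate}
\end{align}

In the linear model $\Delta=2\delta E(1-x_1)(1-x_2)$, so that
\begin{align}
\Gamma_s=cE^8\,,\qquad c=\frac{11\,G_F^2\kappa_1^3}{675\pi^3M_{Pl}^3}\,.
\end{align}
The numbers of daughter neutrinos and antineutrinos per unit energy fraction are, respectively,
\begin{align}
f(x)&=\tfrac{30}{11}\,\bar x^4(1+x)(1+6x+16x^2+6x^3+x^4)\,,\nonumber\\
g(x)&=\tfrac{900}{11}\,\bar x^3\left(x^3+\tfrac12x^2\bar x^2+\tfrac1{10}x\bar x^4+\tfrac1{140}\bar x^6\right),
\label{fg}
\end{align}
with $\bar x=1-x$. They integrate to 2 and 1. Let $F(p)=\int_0^1x^{p-1}f\,dx$. Then $F(2)=507/847$, and the antineutrino takes a mean fraction
\begin{align}
\langle y\rangle=1-F(2)=340/847=0.401
\end{align}
of the energy. Far above threshold, the neutrino left after VPE has the distribution $h(x)=\frac{280}{121}(1-x^2)^3(1-x^3)$~\cite{collinear}.

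{\bf Propagation.}
We begin with splitting in the linear model and add VPE afterward. From now on $E$ is the energy redshifted to the present, so it changes only in decays. For a source at redshift $z_s$ define
\begin{align}
t(z)=c\int_z^{z_s}\frac{(1+z')^7\,dz'}{H(z')}\,.
\end{align}
The neutrino and antineutrino spectra then obey
\begin{align}
\partial_tn=-(1-K_0)E^8n\,,\qquad\partial_t\bar n=K_gE^8n\,,
\label{transport}
\end{align}
where
\begin{align}
(K_kn)(E)=\int_0^1dx\,x^{8k-1}f(x)\,n(E/x)\,.
\end{align}
The operators $K_g$ and $K_h$ are $K_0$ with $f$ replaced by $g$ and $h$.

Equation~(\ref{transport}) describes self-similar fragmentation. Mellin transforms, infinite products and intertwining relations are established tools for such processes~\cite{frag,Yor}, and we adapt them here. For an injected spectrum $n_0$ with $E^2n_0$ bounded, the solution is
\begin{align}
n(t)&=\mathcal G_t\,n_0\,,\qquad\mathcal G_t=U\,e^{-tE^8}\,U^{-1}\,,\nonumber\\
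U&=\prod_{k=0}^\infty(1-K_k)\,.
\label{solution}
\end{align}
Thus the cascade is pure absorption, up to a fixed transformation that depends on neither $\kappa_1$ nor $z_s$.

To prove this, use the norm $\sup E^2|n|$. The $K_k$ commute and have norms $F(2+8k)<1$, whose sum $\int xf/(1-x^8)\,dx$ is finite. Hence $U$ and $U^{-1}$ converge. From the definition, $E^8K_k=K_{k+1}E^8$, and therefore
\begin{align}
(1-K_0)E^8\,U=(1-K_0)\prod_{k\ge1}(1-K_k)\,E^8=U E^8\,.
\end{align}
It follows that Eq.~(\ref{solution}) solves Eq.~(\ref{transport}). If $n_0$ has a cutoff, the rates are bounded and the solution is unique and nonnegative. Spectra without a cutoff are obtained as limits. The antineutrino spectrum is
\begin{align}
\bar n(t)=\bar n_0+K_g(1-K_0)^{-1}[n_0-n(t)]\,.
\end{align}

VPE is usually modeled by a flavor-independent rate $\rho\Gamma_s$ that switches on at $E_{th}$~\cite{Stecker,LM,CCR}. This model can also be solved. Let $\theta_t(E)$ be 1 for $E(1+z)>E_{th}$ and 0 otherwise. A neutrino above threshold has only had ancestors above threshold. In that region the spectrum therefore equals the spectrum $n^>$ obtained with VPE acting at all energies, which is Eq.~(\ref{solution}) with $f\to(f+\rho h)/(1+\rho)$ and $t\to(1+\rho)t$. The VPE term in the transport equation is then a known source, and at all energies
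\begin{align}
n(t)=\mathcal G_tn_0-\rho\int_0^tdt'\,\mathcal G_{t-t'}(1-K_h)E^8\theta_{t'}n^>(t')\,,
\label{full}
\end{align}
with $\bar n=\bar n_0+K_g\int_0^tE^8n\,dt'$. The diffuse flux is the sum of these spectra over sources.

Now consider splitting alone, with $n_0=rE^{-2}$ and $\bar n_0=(1-r)E^{-2}$. Write $E^2n=rN(\tau)$, where $\tau=tE^8\equiv(E/E_c)^8$. A power law is an eigenfunction of $U$, here with eigenvalue $P=\prod_k[1-F(2+8k)]$. The factors with $k\ge1$ are close to unity, since $\sum_{k\ge1}F(2+8k)<0.0078$. Dropping them gives
\begin{align}
N\simeq\frac1{\langle y\rangle}\left[e^{-\tau}-\int_0^1dx\,xf(x)\,e^{-\tau/x^8}\right].
\label{approx}
\end{align}
The operator norms bound the error at every energy by
\begin{align}
\frac1{\langle y\rangle}\Bigg[\prod_{k\ge1}\frac{1+F(2+8k)}{1-F(2+8k)}-1\Bigg]<0.04\,.
\end{align}
The exact ratio $Ne^\tau$ of the flux to the undecayed flux increases with $\tau$, because the gain term in Eq.~(\ref{transport}) is positive. As $\tau\to\infty$, only the identity term in the left factor $U$ survives in this ratio. Its exact range is therefore from 1 to $1/P=2.51$.

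The observable quantity is $T=E^2(n+\bar n)$. Let $S(\tau)=\int_\tau^\infty N\,d\tau'$. Integrating the neutrino equation from $\tau$ to infinity gives
\begin{align}
N(\tau)=S(\tau)-\int_0^1dx\,xf(x)\,S(\tau/x^8)\,,
\end{align}
and $N(0)=1$ fixes $S(0)=1/\langle y\rangle$. The antineutrino equation gives $E^2\bar n=1-r\int xg\,S(\tau/x^8)\,dx$. Since $\int x(f+g)\,dx=1$,
\begin{align}
T=1+r\int_0^1dx\,x(f+g)\left[S(\tau)-S(\tau/x^8)\right].
\label{T}
\end{align}
As $S$ is decreasing, $1\le T\le1+r/\langle y\rangle$. Splitting by itself does not lower an unbroken $E^{-2}$ flux at any energy, because daughter antineutrinos replace the neutrinos that are lost. Any deficit must come from VPE or from the cutoff at production.

The integral of the bracket in Eq.~(\ref{T}) over $\ln E$ is $S(0)\ln(1/x)$. The area of the pileup is therefore independent of $\kappa_1$ and $z_s$:
\begin{align}
&\int(T-1)\,d\ln E=rJ\,,\label{area}\\
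&J=\frac1{\langle y\rangle}\int_0^1dx\,x(f+g)\ln\frac1x=2.269\,,
\label{J}
\end{align}
where $f$ and $g$ contribute $0.6015$ and $0.3094$ to the integral. Equal sharing of energy, as assumed in Refs.~\cite{Stecker,LM}, would give $3\ln3=3.30$, which is 45\% too large.

For $r=1$, Eqs.~(\ref{approx}) and~(\ref{T}) give a peak $T\approx3.2$ near $0.7E_c$. With $E_{th}=1.2$~PeV and $z_s=1$ one has $E_c\approx0.28$~PeV. The peak is then near 200~TeV, consistent with the location of the pileup in Ref.~\cite{LM}.

{\bf Bounds on the pileup.}
We now let the VPE rate and its energy distribution depend arbitrarily on energy, flavor and time. This covers the exact threshold behavior, the charged current and oscillations. The sources may have any distribution in redshift. They inject $\bar n_0=(1-r)E^{-2}$ and any $n_0\le rE^{-2}$, so that any cutoff of the superluminal spectrum is allowed. We show that for all $E_1<E_2$,
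\begin{align}
\int_{E_1}^{E_2}T\,d\ln E\;\le\;\ln\frac{E_2}{E_1}+rJ_*\,,
\label{bound}
\end{align}
where
\begin{align}
J_*=\begin{cases}J=2.27&\text{in the linear model,}\\5+\ln5=6.61&\text{for any $\delta,\bar\delta$ in Eq.~(\ref{disp}).}\end{cases}
\end{align}
By Eq.~(\ref{area}), the first constant is approached for wide intervals when VPE and the cutoff are absent. It is therefore the smallest constant valid under these assumptions.

By linearity it suffices to treat one source. Choose units with $E_2=1$. Particles injected below $E_1$ contribute nothing to the integral. Those injected inside the interval contribute at most their own energy, which is at most $\ln(E_2/E_1)$ in total. It remains to bound the energy that neutrinos injected above 1 deliver below 1.

Give each neutrino a score $V(E)$, where $V$ is nondecreasing and $V(E)=E$ for $E\le1$. Give each antineutrino the score $E$ if $E\le1$, and zero otherwise. Suppose that a splitting does not increase the mean total score. VPE cannot increase it either, since it only lowers the energy of one neutrino. The final energy below 1 is at most the final score, so a neutrino of energy $E$ delivers on average at most $V(E)$. Equation~(\ref{bound}) then holds with
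\begin{align}
J_*=\int_1^\infty V(E)\,\frac{dE}{E^2}\,.
\label{JV}
\end{align}
We construct a suitable $V$ in each case.

{\it Linear model.} For $E>1$ require that splitting conserve the mean score,
\begin{align}
V(E)=\int_0^1dx\,f(x)V(xE)+E\int_0^{1/E}dx\,xg(x)\,.
\label{V}
\end{align}
For $E\le1$ it is conserved because energy is. The right side of Eq.~(\ref{V}) is a contraction in the norm $\sup|V|/E$, with constant $F(2)$. Iteration from $V_0=\min(E,1)$ therefore converges to a solution, and every iterate is continuous at $E=1$.

We must check that $V$ is nondecreasing. If $V_k$ is nondecreasing, then with $v=1/E<1$,
\begin{align}
V_{k+1}'(E)&\ge\int_0^vdx\,x(f+g)-v^2g(v)\nonumber\\
&=\int_0^vdx\,x\,[f-(xg)']\,.
\end{align}
In terms of $u=x/\bar x$, Eq.~(\ref{fg}) gives
\begin{align}
f-(xg)'=\tfrac{30}{11}\,\bar x^9\big[&\tfrac{11}{14}+\tfrac{111}{14}u+30u^2+150u^6+90u^7\nonumber\\
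&+u^3(26-15u+45u^2)\big]\,.
\end{align}
This is positive, since the last quadratic has no real root. All iterates, and hence $V$, are nondecreasing.

To evaluate Eq.~(\ref{JV}), split the first integral in Eq.~(\ref{V}) at $x=1/E$. The integrals $I_k=\int_1^\infty V_k\,dE/E^2$ then obey
\begin{align}
I_{k+1}=F(2)\,I_k+\int_0^1dx\,x(f+g)\ln\frac1x\,,
\end{align}
so $I_k\to J$. Since $V_1\ge V_0$, the iterates increase with $k$, and monotone convergence gives $J_*=J$.

{\it General dispersion.} At fixed $x_1/x_2$, Eq.~(\ref{rate}) gives $y$ a density proportional to $(1-y)^3\Delta^3$. By Eq.~(\ref{Delta}), $\Delta$ is nonnegative and nondecreasing in $y$. Chebyshev's integral inequality then implies
\begin{align}
\langle\psi\rangle\le\int_0^1dy\,4(1-y)^3\psi(y)
\label{cheb}
\end{align}
for every nonincreasing function $\psi(y)$, at any energy and redshift. Take
\begin{align}
V(E)=\min\left(E,\,5^{1/5}E^{4/5}\right).
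\end{align}
No particle's score exceeds its energy, so splitting cannot raise the score for $E\le5$.

For $5<E\le11$, an antineutrino with $y>1/5$ scores zero. The daughters therefore score at most $E[1-y\,\Theta(y-1/5)]$. By Eq.~(\ref{cheb}) the mean is below $0.853E$, whereas $V(E)\ge(5/11)^{1/5}E>0.854E$.

For $E>11$, concavity gives $x_1^{4/5}+x_2^{4/5}\le2^{1/5}(1-y)^{4/5}$. The daughters then score at most
\begin{align}
2^{1/5}(1-y)^{4/5}\,V(E)+\Theta(1/E-y)\,.
\end{align}
By Eq.~(\ref{cheb}) the mean is at most $\frac56\,2^{1/5}V+4/E<0.958V+0.364$. This is less than $V$, because $V>9.39$. Equation~(\ref{JV}) now gives $J_*=5+\ln5$, which completes the proof.

{\bf Analysis and results.}
We measure the fall of the spectrum by the contrast
\begin{align}
C(E_3)=\frac{\langle E^2\Phi\rangle_{10-100\,\rm TeV}}{E_3^2\,\Phi(E_3)}\,,
\end{align}
where the average is over $\ln E$. The injected antineutrinos survive, so $T(E_3)\ge1-r$ as long as their power law extends to $E_3$, as the scenario supposes. Equation~(\ref{bound}) then yields
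\begin{align}
C\le\frac{1+rJ_*/\ln10}{1-r}\,,\quad\text{or}\quad r\ge\frac{C-1}{C+J_*/\ln10}\,.
\label{contrast}
\end{align}
Table~\ref{tab1} lists these maxima. A $pp$ source has $r=1/2$. For a muon-damped $p\gamma$ source, the $\pi^-$ admixture of 20\%--33\% adopted in Ref.~\cite{LM} from Ref.~\cite{Hummer} gives $r=0.67$--$0.8$.

\begin{table}[t]
\begin{tabular}{|l|c|c|c|c|}
\hline
$r$&$1/2$&$2/3$&$0.8$&$0.9$\\\hline
Linear model&3.0&5.0&9.0&18.9\\\hline
General dispersion&4.9&8.8&16.5&35.9\\\hline
\end{tabular}
\caption{Upper bounds on the contrast $C$ for an $E^{-2}$ source with superluminal fraction $r$.}
\label{tab1}
\end{table}

\begin{table}[t]
\begin{tabular}{|l|c|c|c|c|}
\hline
&\multicolumn{2}{c|}{Broken power law}&\multicolumn{2}{c|}{Log parabola}\\\hline
Analysis&MESE&CF&MESE&CF\\\hline
$C(1\text{ PeV})$&13.2&10.4&18.0&10.5\\\hline
$C(2\text{ PeV})$&23.6&17.4&51&22.4\\\hline
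$r_{\min}$, linear&0.92&0.89&0.96&0.92\\\hline
$r_{\min}$, general&0.85&0.81&0.93&0.85\\\hline
\end{tabular}
\caption{Contrast of the best-fit spectra of Ref.~\cite{IC}, and the lower bounds on $r$ from Eq.~(\ref{contrast}) with $E_3=2$~PeV.}
\label{tab2}
\end{table}

IceCube's best-fit broken power laws have indices and break energies $(\gamma_1,\gamma_2,\log_{10}E_b/{\rm GeV})=(1.72,2.84,4.52)$ for MESE and $(1.31,2.74,4.39)$ for CF. The log parabolas, $\Phi\propto\Lambda^{-\alpha-\beta\log_{10}\Lambda}$ with $\Lambda=E/100$~TeV, have $(\alpha,\beta)=(2.67,0.36)$ and $(2.57,0.23)$, respectively~\cite{IC}. The resulting contrasts are in Table~\ref{tab2}.

In the linear model, all four fits exceed the maximum for $r\le0.8$ already at 1~PeV. Reproducing them up to 2~PeV requires $r\ge0.89$. No choice of $\kappa_1$, source evolution or flavor composition can relax this requirement. For a $pp$ source, even an arbitrary dispersion relation of the form~(\ref{disp}) falls short at 2~PeV by more than a factor of 3.5.

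A somewhat softer source does not rescue the $pp$ case. For injection proportional to $E^{-2-s}$ with $s>0$, the spectrum above $E_2$ lies below the $E^{-2}$ spectrum that matches it at $E_2$. The same proof then gives
\begin{align}
C(2\text{ PeV})\le\frac{20^s\,[(10^s-1)/s+rJ_*]}{(1-r)\ln10}\,.
\end{align}
For $s=0.2$ and $r=1/2$ this is below 6.5 in the linear model and below 9.9 in general.

The inequalities are exact within the stated model, but Table~\ref{tab2} is a comparison with best fits and not a likelihood analysis. The fitted PeV flux depends in part on the parametrization, and IceCube's fits do not use the neutrino-to-antineutrino ratio that CPTV predicts. We therefore quote no confidence level. As a guide, consider the fit with the smallest contrast, which has $\gamma_2=2.74^{+0.06}_{-0.07}$, and hold its other parameters fixed. To meet the linear bound at 2~PeV, $\gamma_2$ would have to drop to 2.58 for $r=0.8$, and to 2.30 for $r=1/2$. To meet the general bound for $r=1/2$ it would have to drop to 2.43. The conflict is thus large for $pp$ sources and moderate for $r=0.8$ in the linear model. For $r=0.8$ with general dispersion it lies within the errors.

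{\bf Summary.}
We solved the CPT-violating decay cascade of the linear model for arbitrary injection, including redshift and the usual threshold treatment of pair emission. Splitting produces a pileup of universal area $2.27\,r$ above an $E^{-2}$ flux. The same number bounds the excess in every energy interval when pair emission, cutoffs and source evolution are arbitrary, and $6.61\,r$ does so for all dispersion relations of the form~(\ref{disp}). The need for a large neutrino excess at the source, found numerically for one model in Ref.~\cite{LM}, is therefore a general property of the mechanism. For the linear model to reproduce IceCube's present best-fit spectra from an $E^{-2}$ source, at least 89\% of the injected particles must be superluminal. This is more than muon-damped $p\gamma$ sources are expected to supply.

\begin{thebibliography}{99}
\bibitem{IC} R.~Abbasi {\it et al.} [IceCube Collaboration], arXiv:2507.22233, Table~III; see also arXiv:2507.22234.

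\bibitem{LM} J.~Liao and D.~Marfatia, Phys.\ Rev.\ D {\bf 97}, 041302 (2018) [arXiv:1711.09266].

\bibitem{Stecker} F.~W.~Stecker, S.~T.~Scully, S.~Liberati and D.~Mattingly, Phys.\ Rev.\ D {\bf 91}, 045009 (2015) [arXiv:1411.5889].

\bibitem{collinear} J.~M.~Carmona, J.~L.~Cort\'es, J.~J.~Relancio and M.~A.~Reyes, arXiv:2210.02222.

\bibitem{Reyes} M.~A.~Reyes, arXiv:2307.03462.

\bibitem{Sasse} R.~Sasse, R.~Guedes Lang and R.~C.~dos Anjos, arXiv:2609.12120.

\bibitem{CCR} J.~M.~Carmona, J.~L.~Cort\'es and M.~A.~Reyes, arXiv:2512.08523.

\bibitem{KM3} S.~Aiello {\it et al.} [KM3NeT Collaboration], Nature {\bf 638}, 376 (2025).

\bibitem{Diaz} J.~S.~D\'iaz, V.~A.~Kosteleck\'y and M.~Mewes, Phys.\ Rev.\ D {\bf 89}, 043005 (2014) [arXiv:1308.6344].

\bibitem{Bustamante} M.~Bustamante, J.~M.~Carmona, J.~L.~Cort\'es, A.~Gkioni and M.~A.~Reyes, arXiv:2607.01339.

\bibitem{KM} V.~A.~Kosteleck\'y and M.~Mewes, Phys.\ Rev.\ D {\bf 85}, 096005 (2012) [arXiv:1112.6395].

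\bibitem{CG} A.~G.~Cohen and S.~L.~Glashow, Phys.\ Rev.\ Lett.\ {\bf 107}, 181803 (2011) [arXiv:1109.6562].

\bibitem{frag} A.~F.~Filippov, Theory Probab.\ Appl.\ {\bf 6}, 275 (1961); R.~M.~Ziff and E.~D.~McGrady, J.\ Phys.\ A {\bf 18}, 3027 (1985); M.~A.~Fontelos, arXiv:2212.13413.

\bibitem{Yor} P.~Carmona, F.~Petit and M.~Yor, Rev.\ Mat.\ Iberoam.\ {\bf 14}, 311 (1998); J.~Bertoin and M.~Yor, Electron.\ Commun.\ Probab.\ {\bf 6}, 95 (2001); P.~Patie and M.~Savov, Electron.\ J.\ Probab.\ {\bf 23}, no.~75 (2018).

\bibitem{Hummer} S.~H\"ummer, M.~R\"uger, F.~Spanier and W.~Winter, Astrophys.\ J.\ {\bf 721}, 630 (2010) [arXiv:1002.1310].
\end{thebibliography}
\end{document}
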